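\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Discrete Toda field equations, Coxeter elements, and conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garifullin, Habibullin, and Yangubaeva attached to a generalized Cartan matrix a discrete Toda field equation on $\Z^2$ and conjectured that it is integrable when the matrix is of finite or affine type. We prove the conjecture for all affine matrices, twisted or not. We construct a Lax pair and, in each lattice direction, an infinite series of local conservation laws and an infinite hierarchy of commuting symmetries. We then show that these two series account for all conservation laws up to a finite-dimensional space, and that for a matrix of indefinite type the whole space of conservation laws is finite-dimensional. Thus, outside finite type, the equation has infinitely many conservation laws exactly when the matrix is affine. The role that the principal Heisenberg subalgebra plays in the continuous theory is taken over by the center of a subalgebra determined by a Coxeter element.
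\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every generalized Cartan matrix $A$ defines a system of wave equations, the Toda field equations $\partial_x\partial_y u^i=\exp(\sum_j a_{ij}u^j)$. It has been known since the early 1980s that the type of $A$ can be seen in the behavior of this system. In finite type, it can be solved in closed form. In affine type, it is a soliton equation, with sine-Gordon as the first example: it has a Lax pair, infinitely many conservation laws, and a hierarchy of higher symmetries \cite{MOP,DS}. In this paper, we show that the affine half of this picture survives when both independent variables are made discrete, and that on the lattice it characterizes the affine matrices.

\subsection{The discrete Toda system}

Let $A=(a_{ij})_{i,j=1}^\ell$ be an indecomposable generalized Cartan matrix, with any numbering of its rows. We study the following equations for functions $\tau_1,\dots,\tau_\ell$ on $\Z^2$:
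\begin{multline}\label{toda}
\tau_i(n,t)\,\tau_i(n+1,t+1)-\tau_i(n+1,t)\,\tau_i(n,t+1)\\
=\prod_{j<i}\tau_j(n+1,t)^{-a_{ji}}\prod_{j>i}\tau_j(n,t+1)^{-a_{ji}}.
\end{multline}
With $\tau_i=e^{-u^i}$, and up to transposing $A$ and interchanging the two directions, this is the system introduced by Garifullin, Habibullin, and Yangubaeva \cite{GHY}. In type $A$, it is a reduction of Hirota's bilinear equation. It was conjectured in \cite{GHY} (see also \cite[Section 1]{HK1}) that \eqref{toda} inherits the integrability of the continuous system for all Cartan matrices of finite and affine type.

\subsection{Prior work}

In affine type, the conjecture has been approached one series at a time. The paper \cite{GHY} contains Lax pairs for $A_1^{(1)}$ and $D_N^{(2)}$ and higher symmetries for $A_1^{(1)}$ and $A_2^{(2)}$. Habibullin and Yangubaeva found infinite series of conservation laws for $A_1^{(1)}$ \cite{HY}. Habibullin and Khakimova studied Lax pairs, conservation laws, and symmetries for $A_{N-1}^{(1)}$, and Lax pairs and conservation laws for $D_N^{(2)}$ \cite{HK1,HK2}. They point out in \cite{HK1} that these Lax pairs are not written in terms of the Lie algebra, which is an obstacle to treating other types. Related semi-discrete hierarchies for four affine series were constructed by Yin and Fu \cite{YF}. For finite type, which we do not consider, see \cite{GHY,Sm1}, and \cite{Sm2} for the semi-discrete case.

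As far as we know, there has been no construction valid for all affine types, no classification of conservation laws, and no such result for general matrices of indefinite type.

\subsection{Main results}

Let $\cK$ be the field of rational functions on the space of solutions of \eqref{toda}. It is freely generated by the values $\tau_i(n,0)$ and $\tau_i(0,t)$ on the two axes, and the shifts $T_1\colon n\mapsto n+1$ and $T_2\colon t\mapsto t+1$ act on it (Lemma \ref{coords}). A \emph{scaling} is an automorphism of $\cK$ that multiplies each $\tau_i(n,t)$ by a constant. An element of $\cK$ is \emph{homogeneous} if it is an eigenvector of all scalings, and it is a \emph{local function} if it is a finite sum of homogeneous elements. In particular, all Laurent polynomials in the $\tau_i(n,t)$ are local functions.

\begin{Def}
A \emph{conservation law} is a pair $(H,G)$ of local functions such that
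$$(T_2-1)H=(T_1-1)G.$$
It is \emph{trivial} if it differs by a pair of constants from $((T_1-1)w,(T_2-1)w)$ for some local function $w$. We denote by $\CL(A)$ the space of conservation laws modulo trivial ones.
\end{Def}

If $A$ is affine with dual labels $a_i^\vee$, then $\tau_i\mapsto\kappa^{a_i^\vee}\tau_i$, $\kappa\in\C^\times$, is a scaling. Let $\cK^\circ$ be the field of invariants of these scalings. It contains all ratios $\tau_i(n,t)/\tau_i(n',t')$. By a \emph{local symmetry}, we mean a derivation of $\cK^\circ$ that commutes with $T_1$ and $T_2$ and takes Laurent polynomials in the $\tau_i(n,t)$ to Laurent polynomials.

The system \eqref{toda} has a Lax pair in the Chevalley generators of $\g(A)$ for every $A$ (Proposition \ref{lax}). In affine type, we define in Section \ref{sec:defect} an infinite-dimensional commutative subalgebra $\z=\bigoplus_{m\ge1}\z_m$ of $\g(A)$. Our first result is the affine case of the conjecture.

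\begin{Thm}\label{thmA}
Let $A$ be of affine type.
\begin{enumerate}
\item To each lattice direction and each $\zeta\in\z$ there corresponds a conservation law whose components are Laurent polynomials. The resulting linear map $\z\oplus\z\to\CL(A)$ is injective.
\item To each lattice direction there corresponds an injective linear map from $\z$ to the space of local symmetries, whose image consists of pairwise commuting derivations.
\end{enumerate}
\end{Thm}

The second result is a completeness statement and a converse.

\begin{Thm}\label{thmB}
If $A$ is of affine type, then the image of $\z\oplus\z$ has finite codimension in $\CL(A)$. If $A$ is of indefinite type, then $\CL(A)$ is finite-dimensional.
\end{Thm}

No symmetrizability is assumed here. We do not compute the finite-dimensional remainder.

\subsection{Coxeter elements and dressing}

The $i$th equation of \eqref{toda} has the form of a $QQ$-relation between $\tau_i(\cdot,t)$ and $\tau_i(\cdot,t+1)$. For finite-dimensional $\g$, Frenkel, Koroteev, Sage, and Zeitlin \cite[Section 7.1]{FKSZ}, following Mukhin and Varchenko \cite{MV}, showed that exchanging the two functions in such a relation is a lower triangular gauge transformation of a Miura difference oper. This is a connection given by a product of exponentials of the generators $e_i$, taken in the order of a Coxeter element. We use their gauge transformation for Kac--Moody algebras. One time step is a composition of $\ell$ of them, and this gives the Lax pair.

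Next, we bring this connection to a normal form, as in the method of Drinfeld and Sokolov \cite{DS}. The normal form is a lift of the Coxeter element, and the residual gauge group $N^0$ corresponds to the negative roots that stay negative under all powers of that element. This identifies a row of the lattice with a point of a homogeneous space $N/N^0$. For $A_1^{(1)}$, such a description of lattice variables, and the integrals of motion that come with it, are due to Enriquez and Feigin \cite{EF}; the continuous prototype is in \cite{FF}. In affine type, the roots of $N^0$ are those of defect zero in the sense of Dlab and Ringel \cite{DR}, and $\z$ gives characters of $N^0$. These characters produce the conservation laws.

For the classification, we attach to every conservation law a two-form, its mixed Hessian across a column of the lattice. We prove that invariance under time evolution forces this form to be left-invariant on $N$. The problem then becomes a question about roots.

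\subsection{Plan of the paper}

In Section \ref{sec:lax}, we introduce coordinates on the space of solutions and construct the Lax pair. Section \ref{sec:dress} is devoted to the normal form. The two parts of Theorem \ref{thmA} are proved in Sections \ref{sec:cl} and \ref{sec:sym}, and Theorem \ref{thmB} is proved in Section \ref{sec:class}.

\section{The discrete Toda system and its Lax pair}\label{sec:lax}

\subsection{Lie-theoretic data}

From now on, $A$ is not of finite type, so $\ell\ge2$. Let $\g=\n_-\oplus\h\oplus\n_+$ be the Kac--Moody algebra of $A$ \cite{Kac}, with Chevalley generators $e_i,f_i,h_i$ and simple roots $\alpha_i$, where $\alpha_j(h_i)=a_{ij}$. Let $Q\supset Q_+$ be the root lattice and its positive cone, and let $s_i$ be the simple reflections. We fix the Coxeter element $c=s_\ell\cdots s_1$.

For a commutative $\C$-algebra $R$, set
$$\widehat\n_R=\prod_{\beta<0}\g_\beta\otimes R,\qquad \widehat\g_R=\widehat\n_R\oplus\big((\h\oplus\n_+)\otimes R\big).$$
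All group elements below are automorphisms of $\widehat\g_R$. We write $e^\xi$ for $\exp\ad\xi$, and $u^{h_i}$ for the automorphism acting on $\g_\beta$ by $u^{\beta(h_i)}$. The $i$th $\mathfrak{sl}_2$-triple integrates to an action of $SL_2(R)$, so we may compute with $2\times2$ matrices. Let $N(R)=\exp\widehat\n_R$.

\subsection{The refined lattice}

It is convenient to advance one function at a time. For $k,p\in\Z$, define the \emph{colors} $i_k,j_p\in\{1,\dots,\ell\}$ by $i_k\equiv k$ and $j_p\equiv1-p$ modulo $\ell$, and put
$$\tau_i^{k,p}=\tau_i\Big(\Big\lfloor\frac{k-i}{\ell}\Big\rfloor+1,\ \Big\lfloor\frac{p+i-1}{\ell}\Big\rfloor\Big).$$
Then $\tau^{n\ell,t\ell}=\tau(n,t)$. The step from $k-1$ to $k$ changes only $\tau_{i_k}$, and the step from $p-1$ to $p$ changes only $\tau_{j_p}$. The system \eqref{toda} says that whenever $i_k=j_p=i$,
\begin{equation}\label{cell}
\tau_i^{k-1,p-1}\tau_i^{k,p}-\tau_i^{k,p-1}\tau_i^{k-1,p}=\prod_{j\ne i}(\tau_j^{k,p})^{-a_{ji}}.
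\end{equation}
We attach variables to the edges of the $p$th row and of the $k$th column:
\begin{equation}\label{xy}
x_k^{(p)}=\frac{\prod_{j\ne i}(\tau_j^{k,p})^{-a_{ji}}}{\tau_i^{k-1,p}\,\tau_i^{k,p}}\quad(i=i_k),\qquad
y_p^{(k)}=\frac{\prod_{j\ne i}(\tau_j^{k,p})^{-a_{ji}}}{\tau_i^{k,p-1}\,\tau_i^{k,p}}\quad(i=j_p).
\end{equation}
Interchanging the two directions and reversing the numbering of $A$ preserves the form of the system and exchanges $x$ and $y$. Hence every statement about rows has a counterpart for columns.

Let $\cK$ be the field of rational functions in independent variables $\tau_i(n,0)$, $\tau_i(0,t)$.

\begin{Lem}\label{coords}
These variables extend uniquely to a solution of \eqref{toda} with values in $\cK^\times$. For intervals $I,J\subset\Z$, let $\cK_{I,J}$ be the subfield generated by all $\tau_i^{k,p}$ with $(k,p)\in I\times J$. For any $(k,p)\in I\times J$, this field is freely generated by the $\tau_i^{k,p}$ together with the $x^{(p)}_{k'}$ and $y^{(k)}_{p'}$ attached to edges inside $I\times J$.
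\end{Lem}

\begin{proof}
Each edge brings in one new $\tau$-variable, and by \eqref{xy} it may be traded for the edge variable. So we may work with the $\tau$-variables on the row $p$ and the column $k$. Move the column by one step, proceeding cell by cell away from the row. In a cell with two different colors, no new variable appears. In a cell with equal colors, \eqref{cell} expresses the new variable as an affine function, with nonzero leading coefficient, of the variable it replaces. Thus the move is a triangular birational change of variables. The same holds for moving the row, and all the assertions follow.
\end{proof}

In particular, $T_1$ and $T_2$ are automorphisms of $\cK$. They shift $k$ and $p$, respectively, by $\ell$. We write $\cK_{k,J}$ and $\cK_{I,p}$ when an interval is a single point, and we let $\cT\subset\cK$ be the ring of Laurent polynomials in the $\tau_i(n,t)$.

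\subsection{The zero curvature representation}

Fix $p$, let $j=j_p$, and put $\varphi_k=\varphi_k^{(p)}=\tau_j^{k,p}/\tau_j^{k,p-1}$. By \eqref{xy}, two consecutive rows are related by
\begin{equation}\label{back}
x_k^{(p)}=\begin{cases}x_k^{(p-1)}\varphi_k^{-a_{ji}}& \text{if } i=i_k\ne j,\\ x_k^{(p-1)}/(\varphi_{k-1}\varphi_k)&\text{if } i_k=j.\end{cases}
\end{equation}
If $i_k\ne j$, then $\varphi_k=\varphi_{k-1}$. If $i_k=j$, then \eqref{cell} is equivalent to
\begin{equation}\label{phi}
\varphi_k-\varphi_{k-1}=x_k^{(p-1)}.
\end{equation}
Set
$$E_k^{(p)}=e^{x_k^{(p)}e_{i_k}},\qquad B_k^{(p)}=e^{-\varphi_kf_j}\varphi_k^{-h_j}.$$
The element $B_k^{(p)}$ is the gauge transformation of \cite[Section 7.1]{FKSZ}, combined with an element of the torus.

\begin{Prop}\label{lax}
For nowhere vanishing functions $\tau_i$, the system \eqref{toda} is equivalent to the equations
\begin{equation}\label{zc}
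E_k^{(p)}B_{k-1}^{(p)}=B_k^{(p)}E_k^{(p-1)},\qquad k,p\in\Z.
\end{equation}
\end{Prop}

\begin{proof}
If $i=i_k\neq j$, then $B_k^{(p)}=B_{k-1}^{(p)}$ multiplies $e_i$ by $\varphi_k^{-a_{ji}}$, so \eqref{zc} holds by \eqref{back}. If $i_k=j$, write $x=x_k^{(p-1)}$, $\varphi=\varphi_{k-1}$, and $\varphi'=\varphi_k$. The two sides of \eqref{zc} are
$$\begin{pmatrix}1/\varphi-x/(\varphi\varphi')&x/\varphi'\\-1&\varphi\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1/\varphi'&x/\varphi'\\-1&\varphi'-x\end{pmatrix}.$$
They agree exactly when \eqref{phi} holds.
\end{proof}

Thus $U=E^{(0)}_\ell\cdots E^{(0)}_1$ and $V=B_0^{(\ell)}\cdots B_0^{(1)}$ satisfy $T_2(U)V=T_1(V)U$. In affine type, any evaluation representation of the loop algebra turns $U$ and $V$ into matrices with a spectral parameter.

\subsection{Degrees}\label{sec:deg}

By \eqref{phi}, a scaling multiplies all the $\varphi_k^{(p)}$, and all the $x_k^{(p-1)}$ of color $j_p$, by one and the same constant. It then follows from \eqref{back} that on any row, the factor by which it multiplies $x_k^{(p)}$ depends only on the color $i_k$. Conversely, choose factors for the $\tau_i^{0,p}$ and for the $\ell$ colors of a single row $p$. By \eqref{back} and \eqref{phi}, they extend uniquely, row by row, to a scaling.

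Hence the scalings form a torus of dimension $2\ell$. We call its characters \emph{degrees} and denote their lattice by $L$. For each $p$, the degrees of the $\tau_i^{0,p}$ and of $x_1^{(p)},\dots,x_\ell^{(p)}$ form a basis of $L$. We embed $Q$ in $L$ by $\deg x_k^{(0)}=\alpha_{i_k}$.

There is a second family of embeddings $\rho_k\colon Q\to L$, defined by
$$\rho_k(\alpha_i)=-\deg\Big(x_i^{(p)}\prod_j(\tau_j^{k,p})^{a_{ji}}\Big).$$
By \eqref{back}, this does not depend on $p$. From \eqref{xy} and \eqref{phi}, we find
$$\deg y_p^{(k)}=\rho_k(\alpha_{j_p}),\qquad \deg\big(\tau_{i_k}^{k,p}/\tau_{i_k}^{k-1,p}\big)=\rho_{k-1}(\alpha_{i_k}).$$
The second formula gives $\rho_k=\rho_{k-1}s_{i_k}$. Writing $\rho=\rho_0$, we obtain
\begin{equation}\label{rho}
T_1\rho(\beta)=\rho(c^{-1}\beta),\qquad T_2\rho(\beta)=\rho(\beta).
\end{equation}
In affine type, $\rho(\delta)=-\delta$, where $\delta$ is the minimal positive imaginary root.

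\section{Dressing}\label{sec:dress}

\subsection{Regular roots}

Define $w_k$, $k\in\Z$, by $w_0=1$ and $w_k=s_{i_k}w_{k-1}$, and put $\beta_k=w_{k-1}^{-1}\alpha_{i_k}$. Then $w_\ell=c$ and $\beta_{k+\ell}=c^{-1}\beta_k$.

We use Speyer's theorem \cite{Sp}: in an infinite irreducible Coxeter group, every power of a Coxeter word is reduced. It implies that the roots $\pm\beta_k$ are pairwise distinct, that $\beta_k>0$ for $k\ge1$, and that $\beta_k<0$ for $k\le0$. For $k\ge0$, the positive roots made negative by $w_k$ are $\beta_1,\dots,\beta_k$. For $k<0$, they are $-\beta_0,\dots,-\beta_{k+1}$.

We call a root \emph{regular} if it is not of the form $\pm\beta_k$, that is, if no $w_k$ changes its sign. The set of regular roots is stable under $c$. Let $N^{\rm f}\subset N$ be the subgroup whose Lie algebra is obtained by omitting the roots $-\beta_k$, $k\ge1$. Let $N^{\rm p}$ be the one obtained by omitting the roots $\beta_k$, $k\le0$. Then $N^0=N^{\rm f}\cap N^{\rm p}$ corresponds to the regular negative roots. Every negative root occurs in $N^{\rm f}$ or in $N^{\rm p}$, so induction on the height gives $N=N^{\rm f}N^{\rm p}$.

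\subsection{The normal form}

For $x\in R^\times$, set
$$\dot s_i(x)=e^{-f_i/x}e^{xe_i}e^{-f_i/x}=\begin{pmatrix}0&x\\-1/x&0\end{pmatrix}=x^{h_i}\dot s_i(1).$$
Given a sequence $(x_k)_{k\in\Z}$ in $R^\times$, we write $E_k=e^{x_ke_{i_k}}$ and $\dot s_k=\dot s_{i_k}(x_k)$. We define $\dot w_k$ by $\dot w_0=1$ and $\dot w_k=\dot s_k\dot w_{k-1}$.

\begin{Def}
A \emph{dressing} of $(x_k)$ is a sequence $g_k\in N(R)$ such that $g_k=E_kg_{k-1}\dot s_k^{-1}$ for all $k\in\Z$.
\end{Def}

Let $\chi_i\colon N(R)\to R$ be the homomorphism given by the coefficient of $f_i$ in $\log g$. Its kernel is normalized by the $i$th copy of $SL_2(R)$.

\begin{Lem}\label{step}
Let $g\in N(R)$. Then $e^{xe_i}g\,\dot s_i(x)^{-1}\in N(R)$ if and only if $\chi_i(g)=-1/x$. Likewise, $e^{-xe_i}g\,\dot s_i(x)\in N(R)$ if and only if $\chi_i(g)=1/x$.
\end{Lem}

\begin{proof}
Write $g=e^{uf_i}g'$ with $g'\in\ker\chi_i$. Then
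$$e^{xe_i}g\,\dot s_i(x)^{-1}=e^{f_i/x}\,e^{-x^2(u+1/x)e_i}\,g'',\qquad g''\in\ker\chi_i.$$
The group $N(R)$ preserves $\widehat\n_R\oplus(\h\otimes R)$, whereas $e^{ve_i}$ does so only for $v=0$. This proves the first claim. The second follows by replacing $x$ with $-x$.
\end{proof}

\begin{Prop}\label{dress}
Every sequence in $R^\times$ has a dressing. The initial terms $g_0$ of its dressings form a single coset of $N^0(R)$, and replacing $g_0$ by $g_0n$ replaces $g_k$ by $g_k\,\dot w_kn\dot w_k^{-1}$.
\end{Prop}

\begin{proof}
For $k\ge0$, let $N_k\subset N$ be the subgroup obtained by omitting the roots $-\beta_1,\dots,-\beta_k$. Let $X_k$ be the set of $g_0\in N$ for which the recursion yields $g_1,\dots,g_k\in N$. We show by induction that $X_k$ is a coset of $N_k$.

Suppose that $X_{k-1}=gN_{k-1}$. Replacing $g$ by $gn$, $n\in N_{k-1}$, multiplies $g_{k-1}$ on the right by $\dot w_{k-1}n\dot w_{k-1}^{-1}$. The homomorphism $n\mapsto\chi_{i_k}(\dot w_{k-1}n\dot w_{k-1}^{-1})$ has kernel $N_k$ and maps the root subgroup of $-\beta_k$ bijectively onto $R$. By Lemma \ref{step}, $X_k=ge^{\xi_k}N_k$ for a unique $\xi_k\in\g_{-\beta_k}\otimes R$.

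The heights of the $\beta_k$ tend to infinity, so $e^{\xi_1}e^{\xi_2}\cdots$ converges and $\bigcap_kX_k$ is a coset of $N^{\rm f}$. In the same way, the conditions $g_k\in N$, $k<0$, define a coset of $N^{\rm p}$. Since $N=N^{\rm f}N^{\rm p}$, these two cosets meet, and their intersection is a coset of $N^0$.
\end{proof}

We will often take $R=\cA=\C[x_k^{\pm1}]_{k\in\Z}$. We give $x_k$ the \emph{weight} $\alpha_{i_k}$, and we let $T$ be the automorphism $x_k\mapsto x_{k+\ell}$. The construction above then gives a \emph{homogeneous} dressing: the component of $\log g_k$ in $\g_\beta$ has weight $\beta$. Each such component is a Laurent polynomial, so it involves finitely many variables. This is the source of locality in what follows.

\begin{Lem}\label{transport}
Let $j=j_p$. If $(g_k)$ is a dressing of the row $x^{(p-1)}$, then $\widetilde g_k=B_k^{(p)}g_k\,\varphi_k^{h_j}$ is a dressing of the row $x^{(p)}$.
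\end{Lem}

\begin{proof}
Clearly $\widetilde g_k\in N$. Formula \eqref{back} says that
$$\dot s_{i_k}(x_k^{(p)})=\varphi_k^{-h_j}\,\dot s_{i_k}(x_k^{(p-1)})\,\varphi_{k-1}^{h_j}.$$
Together with \eqref{zc}, this gives the recursion for $\widetilde g_k$.
\end{proof}

We call $(\widetilde g_k)$ the \emph{transport} of $(g_k)$. Transporting in both directions, we obtain from a dressing of the row $0$ a dressing $(g_k^{(p)})$ of every row.

\subsection{Lattice variables as functions on $N$}\label{sec:fun}

By Lemma \ref{step}, a sequence can be recovered from the initial term $g_0$ of a dressing. We use $x_k=-1/\chi_{i_k}(g_{k-1})$ for $k\ge1$ and $x_k=1/\chi_{i_k}(g_k)$ for $k\le0$. These formulas define the $x_k$ as rational functions on $N$. (Rational functions and forms on $N$ are understood to come from a finite-dimensional quotient.) Every sequence in $\C^\times$ has a dressing, so these functions are well defined and algebraically independent. We may therefore regard rational differential forms in the $x_k$ as forms on $N$. We record three properties.
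\begin{itemize}
\item[(a)] The functions $x_k$ with $k\ge1$ are invariant under right translations by $N^{\rm f}$. Those with $k\le0$ are invariant under right translations by $N^{\rm p}$.
\item[(b)] If the coordinates on $\g_\beta$ are given weight $\beta$, then $x_k$ has weight $\alpha_{i_k}$.
\item[(c)] The transformation \eqref{back}, \eqref{phi} with initial value $\varphi_0=\varphi$ is induced by the map $g\mapsto e^{-\varphi f_j}\varphi^{-h_j}g\,\varphi^{h_j}$.
\end{itemize}
The first two follow from the proof of Proposition \ref{dress}, and the third from Lemma \ref{transport}.

\section{Conservation laws in affine type}\label{sec:cl}

In this section and the next, $A$ is of affine type $X_N^{(r)}$. We write $\delta=\sum a_i\alpha_i$ and $K=\sum a_i^\vee h_i$, and we use the standard invariant form, for which $(\alpha_i,\alpha_i)=2a_i^\vee/a_i$.

\subsection{The defect}\label{sec:defect}

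Choose $\mu\in Q\otimes\R$ such that
$$(\mu,\alpha_i)=-a_i^\vee-\sum_{j<i}a_j(\alpha_i,\alpha_j),\qquad i=1,\dots,\ell.$$
This is possible because the sum of the right-hand sides with coefficients $a_i$ equals $-\frac12(\delta,\delta)=0$. By construction, $w_k\mu=w_{k-1}\mu+a_{i_k}\alpha_{i_k}$. Hence
\begin{equation}\label{mu}
c\mu=\mu+\delta,\qquad(\beta_k,\mu)=-a^\vee_{i_k}\ne0.
\end{equation}
The function $(\cdot,\mu)$ is proportional to the defect of \cite{DR}. The next lemma is well known in that setting.

\begin{Lem}\label{regular}
A root $\gamma$ is regular if and only if $(\gamma,\mu)=0$.
\end{Lem}

\begin{proof}
One implication follows from \eqref{mu}. For the other, note that $c\nu-\nu=-\sum_i(w_{i-1}\nu)(h_i)\alpha_i$. So the equation $c\nu-\nu=\kappa\delta$ determines the numbers $\nu(h_i)$ one after another, and the fixed space of $c$ in $(Q\otimes\R)/\R\delta$ is the line spanned by $\mu$.

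Let $P$ be the order of $c$ on this quotient. Then $c^P\nu=\nu+\phi(\nu)\delta$, where $\phi$ is a $c$-invariant linear form that vanishes on $\delta$. Since $\phi(\mu)=P$, we get $\phi=P(\cdot,\mu)/(\mu,\mu)$. If $(\gamma,\mu)\ne0$, then the roots $c^{nP}\gamma=\gamma+n\phi(\gamma)\delta$, $n\in\Z$, take both signs, so $\gamma$ is not regular.
\end{proof}

\begin{Def}
For $m\ge1$, let $\z_m$ be the space of all $\zeta\in\g_{m\delta}$ that commute with $\g_\gamma$ for every real root $\gamma$ with $(\gamma,\mu)=0$. Let $\z=\bigoplus_{m\ge 1}\z_m$.
\end{Def}

Imaginary root spaces commute modulo $\C K$. Therefore
\begin{equation}\label{central}
n\zeta\in\zeta+RK\qquad\text{for all }n\in N^0(R),\ \zeta\in\z.
\end{equation}
The space $\z$ does not change when the numbering of $A$ is reversed, since this replaces $c$ by $c^{-1}$.

\begin{Lem}\label{center}
\begin{enumerate}
\item If $r$ divides $m$, then $\z_m\ne0$.
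\item The automorphism $\dot w_\ell$ fixes $\z$ pointwise.
\item Let $\beta$ be a positive root of sufficiently large height, and let $0\ne\zeta\in\g_\beta$. Suppose that $[\zeta,\g_\gamma]=0$ for all regular $\gamma<0$ with $\beta+\gamma>0$. Then $\beta=m\delta$ and $\zeta\in\z_m$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use the loop realization \cite[Theorems 7.4 and 8.3]{Kac}:
$$[\g,\g]/\C K=\bigoplus_{j\in\Z}\mathring\g_j\otimes z^j,\qquad\g_{m\delta}=\mathring\h_m\otimes z^m\quad(m\neq0).$$
Here $\mathring\g$ is a finite-dimensional simple Lie algebra with Cartan subalgebra $\mathring\h$, and the subscripts, taken modulo $r$, label the eigenspaces of a diagram automorphism. The vector $\mu$ corresponds to a nonzero element $\omega\in\mathring\h_0$. Let $\mathring{\mathfrak l}$ be its centralizer in $\mathring\g$. Then $\z_m$ consists of the elements $\eta\otimes z^m\in\g_{m\delta}$ with $\eta$ central in $\mathring{\mathfrak l}$. Taking $\eta=\omega$ proves (1).

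The action of $\dot w_\ell$ on $\g_{m\delta}$ does not depend on the $x_k$, because $u^{h_i}$ acts trivially there. So we may take $x_k=1$. At $z=1$, the element $\dot w_\ell$ becomes an inner automorphism of $\mathring\g$, and it fixes $\omega$ by \eqref{mu}. The stabilizer of $\omega$ in the adjoint group is connected, so it acts trivially on the center of $\mathring{\mathfrak l}$. This proves (2).

In (3), suppose first that $\beta$ is real. Then $\beta-r\delta>0$, and $\zeta$ does not commute with $\g_{-r\delta}=\mathring\h_0\otimes z^{-r}$. This is a contradiction, so $\zeta=\eta\otimes z^m$. Now let $v\otimes z^j\in\g_\gamma$ with $\gamma$ real and regular. Decreasing $j$ by a multiple of $r$, we may assume that $\gamma<0$. By hypothesis, $\ad\zeta$ kills $\g_{\gamma+nm\delta}$ for the largest $n$ such that $\gamma+nm\delta$ is a negative root. Hence a power of $\ad\eta$ kills $v$. Since $\eta$ is semisimple, $[\eta,v]=0$.
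\end{proof}

\subsection{The densities}

Fix $\zeta\in\z_m$ and put $\chi(n)=(\zeta,\log n)$ for $n\in N^0$. By \eqref{central}, $\chi$ is a homomorphism to the additive group. It is invariant under conjugation by $u^{h_i}$ and, by Lemma \ref{center}, under conjugation by $\dot w_\ell$.

Let $g=(g_k)$ be a dressing over $\cT$ of some row. Both $(T_1g_k)$ and $(g_{k+\ell})$ are dressings of the shifted row. By Proposition \ref{dress}, we may define
$$H[g]=\chi\big(g_\ell^{-1}\,T_1g_0\big)\in\cT.$$
Let $g^{(0)}$ be the dressing of the row $0$ obtained from a homogeneous dressing over $\cA$, and let $g^{(p)}$ be its transports. Both $T_2g^{(0)}$ and $g^{(\ell)}$ are dressings of the row $\ell$. Set
$$H_\zeta=H[g^{(0)}],\qquad G_\zeta=\chi\big((g_0^{(\ell)})^{-1}\,T_2g_0^{(0)}\big).$$

\begin{Prop}\label{conserved}
The pair $(H_\zeta,G_\zeta)$ is a conservation law. The density $H_\zeta$ is a Laurent polynomial in the $x_k^{(0)}$ of degree $-m\delta$.
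\end{Prop}

\begin{proof}
The second assertion follows from the homogeneity of the dressing. For the first, we make two observations. If $g_0$ is replaced by $g_0n$, then $g_\ell$ is replaced by $g_\ell\dot w_\ell n\dot w_\ell^{-1}$, so $H[g]$ changes by $(T_1-1)\chi(n)$. If $g$ is replaced by its transport, then
$$\widetilde g_\ell^{\,-1}\,T_1\widetilde g_0=\varphi_\ell^{-h_j}\big(g_\ell^{-1}\,T_1g_0\big)\varphi_\ell^{h_j},$$
because $T_1B_0^{(p)}=B_\ell^{(p)}$. So $H[g]$ does not change. Therefore
$$T_2H_\zeta=H[T_2g^{(0)}]=H[g^{(\ell)}]+(T_1-1)G_\zeta=H_\zeta+(T_1-1)G_\zeta.\qedhere$$
\end{proof}

Since $T_1$ and $T_2$ fix the degree $\delta$, we may replace $G_\zeta$ by its component of degree $-m\delta$. Interchanging the directions, we obtain a second series of conservation laws, of degrees $\rho(-m\delta)=m\delta$.

\subsection{The two-form of a conservation law}\label{sec:omega}

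The following definition makes sense for any $A$. Let $\cC=\cK_{0,\Z}$ be the field of the column $0$, and let $\cK^-=\cK_{(-\infty,0],\Z}$ and $\cK^+=\cK_{[0,\infty),\Z}$. For any $p$, Lemma \ref{coords} gives
$$\cK^-=\cC(x_k^{(p)})_{k\le0},\qquad\cK^+=\cC(x_k^{(p)})_{k\ge1},\qquad \cK=\cC(x_k^{(p)})_{k\in\Z}.$$
The de Rham differential of $\cK$ relative to $\cC$ splits accordingly as $d=d_-+d_+$. Since $T_2$ preserves $\cC$ and $\cK^\pm$, it commutes with $d_\pm$. For $H\in\cK$, put
$$\Omega(H)=\sum_{n\in\Z}d_-d_+T_1^nH.$$
The sum is finite, because $T_1^nH$ lies in $\cK^-$ or in $\cK^+$ for large $|n|$. The form $\Omega(H)$ is closed, and it vanishes when $H$ is a constant or lies in $(T_1-1)\cK$. Hence, for a conservation law $(H,G)$, it is invariant under $T_2$ and depends only on the class of the law in $\CL(A)$. Interchanging the directions, we obtain a second form $\Omega'(G)$.

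\begin{Prop}\label{omegazeta}
Regarded as a form on $N$, $\Omega(H_\zeta)$ is the left-invariant form given by $(\xi,\eta)\mapsto-(\zeta,[\xi,\eta])$ for $\xi,\eta\in\n_-$.
\end{Prop}

\begin{proof}
We work over $\cA$. Put $\zeta_k=\dot w_k\zeta$, $R_k=g_k\zeta_k$, and
$$\theta_k=(\zeta_k,g_k^{-1}dg_k)=(R_k,dg_k\,g_k^{-1}).$$
We have $R_k=E_kR_{k-1}$ and, with $i=i_k$,
$$dg_k\,g_k^{-1}=dx_k\,e_i+E_k(dg_{k-1}\,g_{k-1}^{-1})-g_k(h_i)\,d\log x_k.$$
As $(\zeta_k,h_i)=0$, it follows that $\theta_k-\theta_{k-1}=r_k\,dx_k$, where $r_k=(R_k,e_i)$. The definition of $H_\zeta$ and \eqref{central} give $T\theta_0=\theta_\ell+dH_\zeta$. Hence
$$dH_\zeta=(T-1)\theta_0-\sum_{k=1}^\ell r_k\,dx_k.$$
Let $F=\sum_{n=-M}^{M-1}T^nH_\zeta$ and $F_+=\sum_{n=0}^{M-1}T^nH_\zeta$. If $M$ is large, then $T^M\theta_0$ involves only the $x_k$ with $k\ge1$, and $T^{-M}\theta_0$ only those with $k\le0$. Summing the last formula over shifts, we obtain $d_+F=dF_++\theta_0$. Thus $\Omega(H_\zeta)=dd_+F=d\theta_0$.

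Finally, the generic point of $N$ can be written as $g=g_0n$ with $n\in N^0$. Then $(\zeta,g^{-1}dg)=\theta_0+d\chi(n)$, and the claim follows from the Maurer--Cartan equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
We have $\g_{-m\delta}\subset[\n_-,\n_-]$, so $\Omega(H_\zeta)\ne0$ for $\zeta\ne0$. This form has degree $-m\delta$, while the forms $\Omega$ of the second series can only have degrees that are positive multiples of $\delta$. So if a linear combination of the two series is trivial, its part from the first series is zero. Applying $\Omega'$, we see that its part from the second series is zero as well.
\end{proof}

\begin{Rem}
The proof shows that these laws remain independent if the function $w$ in the definition of triviality is allowed to be any element of $\cK$.
\end{Rem}

\section{Higher symmetries}\label{sec:sym}

\subsection{Flows on a row}

Let $\zeta\in\z_m$, and keep the notation $\zeta_k=\dot w_k\zeta$ and $R_k=g_k\zeta_k$ for a homogeneous dressing over $\cA$. The elements $\zeta_k\in\g_{m\delta}$ do not depend on $x$, and $\zeta_{k+\ell}=\zeta_k$ by Lemma \ref{center}. By \eqref{central}, a change of dressing adds the same multiple of $K$ to all the $R_k$. In particular, $TR_k\equiv R_{k+\ell}$ modulo $\cA K$. Write
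$$R_k=V_k+P_k+S_k,\qquad V_k\in\n_+\otimes\cA,\quad P_k\in\bigoplus_j\cA h_j,\quad S_k\in\widehat\n_\cA.$$

Let $i=i_k$, and let $b$ be the coefficient of $f_i$ in $R_{k-1}$. The automorphism $E_k$ preserves $\n_+\otimes\cA$, as well as the product of the negative root spaces other than $\g_{-\alpha_i}$. Moreover,
$$E_k(P_{k-1}+bf_i)=P_{k-1}+bf_i+x_kb\,h_i-\big(x_k\alpha_i(P_{k-1})+x_k^2b\big)e_i.$$
We define a derivation $\partial_\zeta$ of $\cA$ by
\begin{equation}\label{flow}
\partial_\zeta\log x_k=-\tfrac12\,\alpha_{i_k}(P_{k-1}+P_k).
\end{equation}
It commutes with $T$. Comparing components in $R_k=E_kR_{k-1}$, we find $P_k=P_{k-1}+x_kb\,h_i$, and then
\begin{equation}\label{laxflow}
V_k-E_kV_{k-1}=(\partial_\zeta x_k)\,e_i,\qquad P_k=s_iP_{k-1}-(\partial_\zeta\log x_k)\,h_i.
\end{equation}
When two elements of $\z$ are involved, we distinguish them by superscripts.

\begin{Lem}\label{cartan}
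For $\zeta,\eta\in\z$, we have $\partial_\zeta P_k^\eta-\partial_\eta P_k^\zeta\in\cA K$.
\end{Lem}

\begin{proof}
We work over $\cA[\epsilon]$, $\epsilon^2=0$, and write $1+\epsilon\xi$ for $1+\epsilon\ad\xi$. Let $x_k'=x_k+\epsilon\,\partial_\zeta x_k$ and
$$g_k'=(1+\epsilon V_k^\zeta)\,g_k\,(1-\epsilon\zeta_k+\epsilon P_k^\zeta).$$
This element lies in $N(\cA[\epsilon])$, because $V_k^\zeta-R_k^\zeta+g_kP_k^\zeta\in\widehat\n_\cA$. By \eqref{laxflow}, we have $E_k'=(1+\epsilon V_k^\zeta)E_k(1-\epsilon V_{k-1}^\zeta)$. We also have $\dot s_k'=(1+\epsilon\,\partial_\zeta\log x_k\;h_{i_k})\dot s_k$. The second formula in \eqref{laxflow} now shows that $(g_k')$ is a dressing of $(x_k')$.

The sequence $(g_k+\epsilon\,\partial_\zeta g_k)$ is another such dressing. Applying both to $\eta_k$, which commutes with $\zeta_k$ and $P_k^\zeta$, we obtain
$$\partial_\zeta R_k^\eta\equiv[V_k^\zeta,R_k^\eta]\pmod{\cA K}.$$
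Since $[R_k^\zeta,R_k^\eta]=0$, this gives
$$\partial_\zeta R_k^\eta-\partial_\eta R_k^\zeta\equiv[V_k^\zeta,V_k^\eta]-[P_k^\zeta+S_k^\zeta,\,P_k^\eta+S_k^\eta]\pmod{\cA K}.$$
The right-hand side has no component in $\h$.
\end{proof}

\begin{Lem}\label{nonzero}
The map $\zeta\mapsto\partial_\zeta$ is injective on $\z$.
\end{Lem}

\begin{proof}
For $\zeta\in\z_m$, the component of $R_k$ in $\g_\beta$ has weight $\beta-m\delta$. So $\partial_\zeta$ has weight $-m\delta$, and we may treat each $m$ separately. If $\partial_\zeta=0$, then $TV_0=E_\ell\cdots E_1V_0$ by \eqref{laxflow}.

The element $V_0$ involves finitely many variables. If the largest index that occurs is some $k\ge1$, then $x_{k+\ell}$ occurs in $TV_0$ but not in $E_\ell\cdots E_1V_0$. If the smallest index is some $k\le0$, then $x_k$ occurs in $V_0$ but not in $(E_\ell\cdots E_1)^{-1}TV_0$. Hence $V_0$ is constant, and by homogeneity $V_0=\zeta$. The terms linear in $x_i$ in $\zeta=E_\ell\cdots E_1\zeta$ give $[e_i,\zeta]=0$ for all $i$. As $[h_i,\zeta]=0$, we also have $[f_i,\zeta]=0$ for all $i$, and so $\zeta=0$ by \cite[Lemma 1.5]{Kac}.
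\end{proof}

\subsection{Extension to the plane}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Take the dressings $g^{(p)}$ of all the rows, as in Section \ref{sec:cl}. Their entries lie in $\cT\cap\cK^\circ$. Put $R^{k,p}=g_k^{(p)}\zeta_k$, with components $V^{k,p}$ and $P^{k,p}$. Then
$$R^{k,p}=E_k^{(p)}R^{k-1,p},\qquad R^{k,p}=B_k^{(p)}R^{k,p-1}.$$
Let $j=j_p$, and let $v_k$ be the coefficient of $e_j$ in $V^{k,p-1}$. The second relation gives
\begin{equation}\label{vert}
P^{k,p}=P^{k,p-1}+(v_k/\varphi_k)\,h_j.
\end{equation}
Thus the coefficient of $h_i$ in $P^{k,p}$ changes only along the edges along which $\tau_i$ changes. So there are elements $\sigma_i(n,t)\in\cT\cap\cK^\circ$ such that $P^{k,p}=\sum_i\sigma_i^{k,p}h_i$, with the same indexing convention as for $\tau$.

We claim that the variation $\tau_i\mapsto\tau_i+\epsilon\,\sigma_i\tau_i$ satisfies the linearization of \eqref{phi}. By \eqref{xy}, it changes $\log x_k^{(p)}$ by $-\frac\epsilon2\alpha_{i_k}(P^{k-1,p}+P^{k,p})$. So it acts on each row by the flow \eqref{flow}. By \eqref{vert}, it changes $\varphi_k$ by $\epsilon v_k$. For $i_k=j$, the coefficient of $e_j$ in \eqref{laxflow} gives $v_k-v_{k-1}=\partial_\zeta x_k^{(p-1)}$, which proves the claim.

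A solution of the linearized system is determined by its values on the axes. Therefore there is a derivation $\widehat\partial_\zeta$ of $\cK$ such that $\widehat\partial_\zeta\tau_i(n,t)=\sigma_i(n,t)\tau_i(n,t)$ for all $i,n,t$. It preserves $\cT$ and $\cK^\circ$.

A change of the initial dressing adds the same multiple of $K$ to all the $P^{k,p}$. It therefore changes $\widehat\partial_\zeta$ by a multiple of the derivation $D\colon\tau_i\mapsto a_i^\vee\tau_i$, which vanishes on $\cK^\circ$. Conjugating $\widehat\partial_\zeta$ by $T_1$ or $T_2$ amounts to such a change of dressing. Hence the restriction of $\widehat\partial_\zeta$ to $\cK^\circ$ is a local symmetry. By Lemma \ref{nonzero}, it depends injectively on $\zeta$.

Finally, Lemma \ref{cartan}, applied to each row, shows that
$$\widehat\partial_\zeta P^{\eta;k,p}-\widehat\partial_\eta P^{\zeta;k,p}=\kappa^{k,p}K$$
for some $\kappa^{k,p}\in\cT$. Along an edge, only one coefficient of the left-hand side can change, while all coefficients of $K$ are nonzero. Since $\ell\ge2$, the element $\kappa=\kappa^{k,p}$ does not depend on $(k,p)$. Thus $[\widehat\partial_\zeta,\widehat\partial_\eta]=\kappa D$, which vanishes on $\cK^\circ$. The hierarchy in the other direction is obtained by interchanging $n$ and $t$.
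\end{proof}

\section{Classification of conservation laws}\label{sec:class}

We return to an arbitrary $A$ that is not of finite type. We will determine the possible forms $\Omega(H)$, and then the conservation laws for which both $\Omega$ and $\Omega'$ vanish.

\subsection{Invariant forms}

The following proposition is the key step. It covers functions as well as forms of positive degree.

\begin{Prop}\label{invariant}
Let $\omega\ne0$ be a homogeneous differential form on $\cK$ relative to $\cC$ that is invariant under a positive power of $T_2$. Then there is $\beta\in Q_+$ such that
$$\omega=\prod_j\tau_j(0,0)^{-\beta(h_j)}\;\omega^0(x^{(0)}),$$
where $\omega^0$ is a rational form in the $x_k$ of weight $-\beta$ that is left-invariant as a form on $N$. In particular, $\omega$ has degree $\rho(\beta)$. If $\omega$ is a function, then it is constant.
\end{Prop}

\begin{proof}
The form $\omega$ is defined over $\cK_{\Z,J}$ for some finite interval $J$. By invariance, it is also defined over translates of $J$ that lie arbitrarily far away in either direction. Fix $p$ and write $\omega$ in terms of the $dx_k^{(p)}$. By Lemma \ref{coords}, its coefficients lie in
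$$\cK_{\Z,(-\infty,p]}\cap\cK_{\Z,[p,\infty)}=\cK_{\Z,p}.$$
Scalings act independently on the $\tau_i^{0,p}$ and on the colors of the row $p$. Hence, for every $p$, we have $\omega=\prod_i(\tau_i^{0,p})^{u_i(p)}\,\omega_p(x^{(p)})$, where $\omega_p$ is a rational form in the $x_k$ that is homogeneous with respect to the weight.

Let us compare the rows $p-1$ and $p$. Put $j=j_p$ and $\varphi=\varphi_0^{(p)}$. The elements $\tau_i^{0,p-1}$, $\varphi$, and $x_k^{(p-1)}$ are algebraically independent, and the row $x^{(p)}$ depends only on $\varphi$ and $x^{(p-1)}$. Therefore $u_i(p)=u_i(p-1)$, and we denote this number by $u_i$. By property (c) of Section \ref{sec:fun}, for generic $\varphi\in\C^\times$ we have the following identity of forms on $N$:
$$\omega_{p-1}=\varphi^{u_j}\,\gamma_\varphi^*\,\lambda_\varphi^*\,\omega_p.$$
Here $\gamma_\varphi(g)=\varphi^{-h_j}g\varphi^{h_j}$, and $\lambda_\varphi$ is the left translation by $e^{-\varphi f_j}$. If $\omega_{p-1}$ has weight $-\beta$, then $\gamma_\varphi^*$ multiplies it by $\varphi^{\beta(h_j)}$. Thus
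$$\lambda_\varphi^*\,\omega_p=\varphi^{-u_j-\beta(h_j)}\,\omega_{p-1}.$$
As $\varphi\to0$, the left-hand side tends to $\omega_p\ne0$ at a generic point of $N$. It follows that $u_j=-\beta(h_j)$, that $\omega_p=\omega_{p-1}$, and that this form is invariant under $\lambda_\varphi$.

So all the $\omega_p$ are equal to a single form $\omega^0$. As $p$ varies, $j_p$ runs through all colors, and hence $\omega^0$ is invariant under left translation by every $e^{\varphi f_j}$. These elements generate each finite-dimensional quotient of $N$. Therefore $\omega^0$ is left-invariant. It is then given by an alternating form on $\n_-$, so $\beta\in Q_+$.
\end{proof}

Let $(H,G)$ be a conservation law. The form $\Omega(H)$ has finitely many homogeneous components, and $T_2$ permutes them. So Proposition \ref{invariant} applies to each of them. For each $\beta$, the left-invariant two-forms of weight $-\beta$ form a finite-dimensional space. It remains to see which $\beta$ can occur.

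\begin{Prop}\label{weights}
There is a finite set $\Sigma\subset Q_+$, depending only on the numbered matrix $A$, with the following property. Suppose that $\Omega(H)$ has a nonzero component of degree $\rho(\beta)$, where $\beta\notin\Sigma$. Then $A$ is affine, $\beta=m\delta$, and this component equals $\Omega(H_\zeta)$ for some $\zeta\in\z_m$.
\end{Prop}

\begin{proof}
Let $\omega^0$ be the left-invariant form that corresponds to the component. It is closed, so it is a $2$-cocycle on $\n_-$. By property (a) of Section \ref{sec:fun}, the regular root spaces lie in its kernel.

\emph{Affine type.} The Lie algebra $\n_-$ is defined by the Serre relations \cite[Theorem 9.11]{Kac}. If $-\beta$ is not the weight of one of these relations, then the lifts of the $f_i$ to the central extension defined by $\omega^0$ still satisfy them, and so the extension splits. Thus $\omega^0(\xi,\eta)=-(\zeta,[\xi,\eta])$ for some nonzero $\zeta\in\g_\beta$. The condition on the kernel means that $[\zeta,\g_\gamma]=0$ for all regular $\gamma<0$ with $\beta+\gamma>0$. If the height of $\beta$ is large, then Lemma \ref{center}(3) and Proposition \ref{omegazeta} give the claim.

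\emph{Indefinite type.} The form $\omega^0$ is a combination of the forms $dx_{k'}\wedge dx_k$ with $k'\le0<k$. By property (a), it can be nonzero only on pairs of root spaces $\g_{\beta_{k'}}\times\g_{-\beta_k}$ with $k'\le0<k$. Hence $\beta=\beta_k-\beta_{k'}$ for such a pair.

Next, we show that the $c$-orbit of $\beta$ is finite. Suppose that it is not. By \eqref{rho}, the set of degrees $O=\{T_1^n\rho(\beta)\}_{n\in\Z}$ is a free $T_1$-orbit, and $T_2$ fixes it pointwise. The parts of $H$ and $G$ with degrees in $O$ form a conservation law whose two-form is nonzero, and we replace $(H,G)$ by this law. Adding a trivial law, we may assume that $H$ is homogeneous of degree $\rho(\beta)$. Then $(T_1-1)G=(T_2-1)H$ is homogeneous. But if $G\ne0$, then $(T_1-1)G$ has components in at least two degrees. So $G=0$ and $T_2H=H$. By Proposition \ref{invariant}, $H$ is constant, which is a contradiction.

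It now suffices to show that $\beta_k-\beta_{k'}$ has a finite $c$-orbit for only finitely many pairs $k'\le0<k$. Otherwise, there are two such pairs with the same residues modulo $\ell$ and with different values of $k-k'$. Translating one of them by a power of $c$ and subtracting, we find $k$ and $s\ge1$ such that $\gamma=\beta_{k+s\ell}-\beta_k$ has a finite orbit. Replacing $s$ by a multiple, we may assume that $c^s\gamma=\gamma$. Then, for all integers $e$ and $n$,
$$\beta_{k+e\ell+ns\ell}=\beta_{k+e\ell}+n\,c^{-e}\gamma.$$
The left-hand side is positive for large $n$, so $c^{-e}\gamma\in Q_+$ for all $e$. Also, $\gamma\ne0$. Hence $\nu=\sum_{e=0}^{s-1}c^{-e}\gamma$ is a nonzero element of $Q_+$ that is fixed by $c$. The simple reflections in $c$ are distinct, so each of them fixes $\nu$, that is, $A\nu=0$. This is impossible in indefinite type \cite[Theorem 4.3]{Kac}.
\end{proof}

\subsection{Conservation laws with vanishing forms}

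We call $(H,G)$ a \emph{two-point law} if $H$ depends only on $\tau(0,0)$ and $\tau(1,0)$, and $G$ depends only on $\tau(0,0)$ and $\tau(0,1)$.

\begin{Lem}\label{reduce}
If $\Omega(H)=0$ and $\Omega'(G)=0$, then $(H,G)$ is equivalent to a two-point law.
\end{Lem}

\begin{proof}
After a shift, $H\in\cK_{[0,s\ell],\Z}$ for some $s\ge1$. Suppose that $s\ge2$, and use the coordinates of Lemma \ref{coords} based at the node $(\ell,0)$. The two-form relative to the column $\ell$ is $T_1\Omega(H)=0$. Let $1\le k'\le\ell$ and $(s-1)\ell<k\le s\ell$. For $n\ge1$, the function $T_1^nH$ does not depend on $x_{k'}$, and for $n\le-1$ it does not depend on $x_k$. Hence $\partial^2H/\partial x_{k'}\partial x_k=0$.

Let $H'$ be obtained from $H$ by taking the constant term of the Laurent expansion at $0$ successively in $x_1,\dots,x_\ell$. This operation preserves degrees, so $H'$ is a local function. We have
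$$H'\in\cK_{[\ell,s\ell],\Z},\qquad H-H'\in\cK_{[0,(s-1)\ell],\Z}.$$
Replacing $H$ by $H-H'+T_1^{-1}H'$ changes the law by a trivial one and lowers $s$. So we may assume that $H\in\cK_{[0,\ell],\Z}$.

Now $T_1G-G\in\cK_{[0,\ell],\Z}$. If $G\in\cK_{(-\infty,b],\Z}$ with $b>0$, this relation shows that $G\in\cK_{(-\infty,\max(b-\ell,0)],\Z}$. Hence $G\in\cK^-$. In the same way, $G\in\cK^+$, and so $G\in\cC$.

Next, we apply the same reduction to $G$, with the directions interchanged. All the operations involved preserve $\cC$. So we reach $G\in\cK_{0,[0,\ell]}$, while $H$ changes by an element of $(T_1-1)\cC$ and stays in $\cK_{[0,\ell],\Z}$. The argument of the previous paragraph now gives $H\in\cK_{\Z,0}$. Therefore $H\in\cK_{[0,\ell],0}$.
\end{proof}

\begin{Lem}\label{twopoint}
The two-point laws span a finite-dimensional subspace of $\CL(A)$.
\end{Lem}

\begin{proof}
Write $X=\tau(0,0)$, $Y=\tau(1,0)$, $Z=\tau(0,1)$, and $W=\tau(1,1)$. By Section \ref{sec:deg}, the entries of $X$ and $Y$ have linearly independent degrees. So $H$ is a Laurent polynomial in $X,Y$, and similarly $G$ is a Laurent polynomial in $X,Z$. Let $M_i(Y,Z)$ be the right-hand side of \eqref{toda}, and let $\eta_i=Y_iZ_i/M_i$. Then $W_i=M_i(1+\eta_i)/X_i$. The exponents of $Y$ in the $\eta_i$ form a unitriangular matrix, so the $\eta_i$ are part of a basis of the group of monomials in $Y,Z$.

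The conservation law reads
$$H(X,Y)-G(X,Z)=H(Z,W)-G(Y,W).$$
Take the coefficient of $X^\nu$, $\nu\in\Z^\ell$, and then a homogeneous component. We obtain
\begin{equation}\label{binom}
\big(f(Y)-g(Z)\big)\prod_i\big(M_i(1+\eta_i)\big)^{\nu_i}=f'(Z)-g'(Y).
\end{equation}
Here $f,g,f',g'$ are scalar multiples of monomials, and $X^\nu f(Y)$ and $X^\nu g(Z)$ are terms of $H$ and $G$, respectively.

Suppose that $\nu\ne0$ and $f-g\ne0$. A Laurent polynomial with at most two terms has no multiple factors. If it is divisible by $1+\eta_i$, then it is a unit times $1-(-\eta_i)^s$ with $s\ge1$, and it is not divisible by any other $1+\eta_j$. Hence $\nu$ has at most one positive entry and at most one negative entry, and these equal $\pm1$.

If $\nu_i=1$, then $f'-g'$ is a unit times $1-(-\eta_i)^s$. By \eqref{binom}, $f-g$ then has $s$ or $2s$ terms, so $s\le2$. One term of $f'-g'$ depends only on $Z$ and the other only on $Y$, so both monomials are determined by their ratio $\eta_i^{\pm s}$. This leaves finitely many possibilities for the monomials in $f'-g'$, and hence for those in $f-g$. If $\nu_i=-1$, the same argument applies with the roles of $f-g$ and $f'-g'$ exchanged.

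Thus only finitely many monomials that involve both $X$ and $Y$ can occur in $H$, and only finitely many that involve both $X$ and $Z$ can occur in $G$. It remains to show that a law in which none of them occurs is trivial. In this case, $H=H_0(X)+H_1(Y)$. Subtracting the trivial law with $w=H_1(X)$, we may assume that $H=h(X)$ and $G=G_0(X)+G_1(Z)$. Then
$$h(X)-G_0(X)-G_1(Z)=h(Z)-G_0(Y)-G_1(W).$$
For $\nu\ne0$, both differences in \eqref{binom} are now constants, so both vanish. Hence $h-G_0$ and $G_1$ are constant. It follows that $h(Z)-G_0(Y)$ is constant, and so are $h$ and $G_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Consider the linear map
$$\Phi\colon(H,G)\mapsto\big(\Omega(H),\Omega'(G)\big)$$
on $\CL(A)$. By Lemmas \ref{reduce} and \ref{twopoint}, its kernel is finite-dimensional. If $A$ is of indefinite type, then Propositions \ref{invariant} and \ref{weights}, together with their counterparts for columns, show that its image is finite-dimensional as well. This proves the second assertion.

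Now let $A$ be affine. The laws of the second series have degrees $\rho(-m\delta)\notin\rho(Q_+)$, so their forms $\Omega$ vanish by Proposition \ref{invariant}. By symmetry, the forms $\Omega'$ vanish on the first series. Proposition \ref{weights} and its counterpart then show that any conservation law can be modified by an element of each series so that its image under $\Phi$ lies in a fixed finite-dimensional space. Since $\ker\Phi$ is finite-dimensional, the image of $\z\oplus\z$ has finite codimension in $\CL(A)$. \qed

\end{document}
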